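\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Explicit semi-invariants and the strict\\ unimodality of $q$-binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} Primary: 05A15; Secondary: 05A17, 13A50.\\\indent
{\em Key words and phrases.} $q$-binomial coefficient; strict unimodality; semi-invariant.}

\begin{document}

\begin{abstract}
I. Pak and G. Panova determined all pairs $(a,b)$ for which $\binom{a+b}{b}_q$ is strictly unimodal. We give a short, self-contained proof of their theorem, including its nine exceptions. The strict inequalities are certified by explicit polynomials, nearly all of them in two or three variables. We use neither Kronecker coefficients nor the KOH identity, and no range of small cases is left to a computer.
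\end{abstract}

\maketitle

The coefficients of a polynomial are said to be \emph{unimodal} if they first weakly rise and then weakly fall. A basic example is the \emph{$q$-binomial coefficient}
$$\binom{a+b}{b}_q=\prod_{i=1}^b\frac{1-q^{a+i}}{1-q^i}=\sum_{k=0}^{ab}c_kq^k .$$
Here $c_k$ counts the partitions of $k$ into at most $b$ parts of size at most $a$, so $c_k=c_{ab-k}$. Set $g(a,b,k)=c_k-c_{k-1}$, and note that $g(a,b,k)=g(b,a,k)$. Unimodality amounts to $g(a,b,k)\ge0$ for $k\le ab/2$. This was conjectured by A. Cayley and proved by J.J. Sylvester \cite{Sy}, who showed that $g(a,b,k)$ is the dimension of a space of semi-invariants. Later proofs include one by linear algebra, due to R. Proctor \cite{Pr}, and a combinatorial one, due to K. O'Hara \cite{Oh}, from which D. Zeilberger \cite{Ze} extracted the KOH identity.

We need Sylvester's result in the following shape. By a \emph{form} we mean a homogeneous polynomial over $\mathbb Q$ in the \emph{differences} of its variables; equivalently, a homogeneous polynomial killed by the sum $D$ of all the first partial derivatives. Let $V(a,b,k)$ be the space of symmetric forms of degree $k$ in $x_1,\dots,x_b$ that have degree at most $a$ in each variable. These are the classical semi-invariants, written in terms of roots. We recall the standard proof.

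\begin{lemma}[Cayley--Sylvester]\label{cs}
If $1\le k\le ab/2$, then $\dim V(a,b,k)=g(a,b,k)$.
\end{lemma}

\begin{proof}
Let $W_k$ be the space of all symmetric polynomials in $x_1,\dots,x_b$ that are homogeneous of degree $k$ and have degree at most $a$ in each variable. The monomial basis shows that $\dim W_k=c_k$. Since $V(a,b,k)$ is the kernel of $D\colon W_k\to W_{k-1}$, we must show that this map is onto. The operator $E=\sum_i(ax_i-x_i^2\,\partial/\partial x_i)$ sends $W_j$ to $W_{j+1}$, and $DE=ED+(ab-2j)$ on $W_j$. Every nonzero eigenvalue of $ED$ on $W_j$ is an eigenvalue of $DE$ on $W_{j-1}$. By induction, all eigenvalues of $DE$ on $W_j$ are positive when $j<ab/2$. So $DE$ is invertible on $W_{k-1}$.
\end{proof}

Since $V(b,a,k)\subseteq V(b+1,a,k)$, it follows that
\begin{equation}\label{mono}
g(a,b,k)\le g(a,b+1,k)\qquad\text{for }1\le k\le ab/2.
\end{equation}

One calls $\binom{a+b}{b}_q$ \emph{strictly unimodal} if $g(a,b,k)>0$ whenever $2\le k\le ab/2$. I. Pak and G. Panova \cite{PP} found all the pairs $(a,b)$ with this property. They derived an additivity lemma from the semigroup property of Kronecker coefficients, and combined it with a direct calculation for $8\le b\le a\le15$ and for $5\le b\le7$, $a\le20$. W. Chen and I. Jia \cite{CJ} observed that the additivity lemma also follows by multiplying semi-invariants, which removes the Kronecker coefficients but not the calculation. F. Zanello \cite{Za} gave an inductive proof from the KOH identity, leaving the pairs with $5\le b\le17$, $b\ne15$ and $a\le2b+12$ to direct verification. V. Dhand \cite{Dh} treated $a,b\ge8$ by means of O'Hara's structure theorem, and C. Koutschan, A. Uncu and E. Wong \cite{KUW} approached the problem by computer algebra.

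In this note we construct nonzero elements of $V(a,b,k)$ directly. No value of $g$ has to be computed to prove strict unimodality where it holds, and the nine exceptions come down to four lines of arithmetic. Our tool is a variant of a nonvanishing criterion of S. Mulay \cite[Theorem 1]{Mu} for symmetrized graph monomials. As he does, we split the variables into blocks and detect a symmetrization by making the variables of each block equal. The difference is that we prescribe the result of this specialization in advance, and do not require it to be a product of differences.

Let $\mu=(\mu_1,\dots,\mu_n)$ be a sequence of positive integers. We call a nonzero form $h(y_1,\dots,y_n)$ \emph{$(a,\mu)$-admissible} if, for all $i\ne j$:
\begin{enumerate}
\item[(i)] $h$ has degree at most $a\mu_i$ in $y_i$;
\item[(ii)] $h$ is divisible by $(y_i-y_j)^{\mu_i\mu_j}$;
\item[(iii)] $h$ is symmetric in $y_i$ and $y_j$ if $\mu_i=\mu_j$.
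\end{enumerate}

\begin{lemma}\label{blocks}
If there is an $(a,\mu)$-admissible form $h$ of degree $k$, and $b=\mu_1+\dots+\mu_n$, then $V(a,b,k)\neq0$.
\end{lemma}

\begin{proof}
Split $x_1,\dots,x_b$ into consecutive blocks $B_1,\dots,B_n$ of sizes $\mu_1,\dots,\mu_n$. To \emph{specialize} will mean to set all the variables of $B_i$ equal to $y_i$, for every $i$. Write $h=u\prod_{i<j}(y_i-y_j)^{\mu_i\mu_j}$. Then $u$ is a form of degree at most $\mu_id_i$ in $y_i$, where $d_i=a-b+\mu_i$.

We first polarize $u$. List the variables of $B_i$, each $d_i$ times, and let $e_{i,m}$ be the $m$th elementary symmetric polynomial of this list, divided by $\binom{\mu_id_i}{m}$. Then $e_{i,m}$ specializes to $y_i^m$, and $De_{i,m}=m\,e_{i,m-1}$. Hence, replacing each monomial $\prod_i y_i^{m_i}$ of $u$ by $\prod_i e_{i,m_i}$ yields a form $U(x_1,\dots,x_b)$ that specializes to $u$ and has degree at most $d_i$ in each variable of $B_i$. Put
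$$Q=U\prod(x_v-x_w),$$
the product being over all $v<w$ with $x_v$ and $x_w$ in different blocks. This form specializes to $h$, and has degree at most $d_i+(b-\mu_i)=a$ in each variable of $B_i$. Thus
$$S=\sum_{\sigma\in S_b}Q(x_{\sigma(1)},\dots,x_{\sigma(b)})\in V(a,b,k).$$

Now specialize $S$. A summand vanishes if some $y_i$ occurs in two different blocks of arguments of $Q$. In any other summand, each of the $n$ blocks is filled by a single $y_i$. Such a summand is $h$ with its variables permuted in a way that preserves the $\mu_i$, so it equals $h$ by (iii). Therefore $S$ specializes to a positive multiple of $h$, and $S\ne0$.
\end{proof}

\begin{theorem}[\cite{PP}]\label{main}
Let $a\ge b\ge2$. Then $\binom{a+b}{b}_q$ is strictly unimodal precisely when $a=b=2$, or when $b\ge5$ and $(a,b)$ is none of the pairs
$$(6,5),\ (10,5),\ (14,5),\ (6,6),\ (7,6),\ (9,6),\ (11,6),\ (13,6),\ (10,7).$$
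\end{theorem}

\begin{proof}
Suppose first that $b\ge5$ and that $(a,b)$ is not in the list. Write $b=2s+t$ with $t\in\{1,2\}$. Fix $k$ with $2\le k\le ab/2$, and let $\epsilon\in\{0,1\}$ be its residue modulo 2. We show that $g(a,b,k)>0$, distinguishing three cases.

\smallskip
\emph{Case 1: $k\le as$.} Let $r=\lceil k/a\rceil$, so that $2r+1\le b\le a$. We have $k\ge r(r+1)$. This is clear if $r=1$, and otherwise $k\ge(2r+1)(r-1)+1=2r^2-r\ge r^2+r$. Since also $k\le ar$, the form $(y_1-y_2)^k$ is $(a,(r,r+1))$-admissible. The two lemmas give $g(a,2r+1,k)>0$, and \eqref{mono} gives $g(a,b,k)>0$.

\smallskip
\emph{Case 2: $k>as$ and $2k+\epsilon\le ab$.} For $0\le j\le k$ with $j\equiv k\pmod2$, consider
$$H_{k,j}=(y_1-y_2)^{k-j}\,\big((y_1-y_3)(y_2-y_3)\big)^{\lfloor j/2\rfloor}\,(y_1+y_2-2y_3)^{\epsilon}.$$
This is a form of degree $k$, symmetric in $y_1$ and $y_2$. Its degree is $k-\lfloor j/2\rfloor$ in each of $y_1,y_2$, and $j$ in $y_3$.

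If $b\ne6$, then $s>t$. Choose $j\in\{at-1,at\}$ congruent to $k$ modulo 2. Then
\begin{align*}
2\big(k-\lfloor j/2\rfloor\big)&=2k+\epsilon-j\le ab-(at-1)=2as+1,\\
j&\ge(2s+t)t-1\ge2st,\\
k-j&\ge(2s+t)(s-t)+1=s^2+s(s-t)-(t^2-1)\ge s^2,
\end{align*}
where the last step uses $s\ge t+1\ge t^2-1$. The first line and $j\le at$ give (i) for $\mu=(s,s,t)$, and the other two lines give (ii). So $H_{k,j}$ is $(a,(s,s,t))$-admissible, and the lemmas apply.

If $b=6$, then $a\ge7$ and $2a+2\le k+\epsilon\le3a$. Here we take $\mu=(2,2,1,1)$ and
$$h=(y_1-y_2)^{k+\epsilon-2a+2}\,(y_3-y_4)^2\,(AB)^2\,(A+B)^{a-6-\epsilon}\,(y_1+y_2-y_3-y_4)^\epsilon,$$
where $A=(y_1-y_3)(y_2-y_4)$ and $B=(y_1-y_4)(y_2-y_3)$. This form has degree $k$, and (ii) and (iii) hold by inspection. Its degree is $k+\epsilon-a\le2a$ in each of $y_1,y_2$, and $a$ in each of $y_3,y_4$. Hence it is admissible.

\smallskip
\emph{Case 3: $k=ab/2$ is odd.} Call any pair $(a,b)$ of positive integers \emph{good} if $ab$ is even and $g(a,b,ab/2)>0$; the order of the two entries is irrelevant. If $(a,b)$ and $(a',b)$ are good, then so is $(a+a',b)$, because we can multiply nonzero elements of $V(a,b,ab/2)$ and $V(a',b,a'b/2)$. The forms $(x_1-x_2)^e$ and $\prod_{i<j\le3}(x_i-x_j)^2$ show that $(e,2)$ is good for even $e$, and that $(4,3)$ is good. So $(4,f)$ is good for all odd $f\ge3$. Consequently, for $e$ even and $f\ge3$ odd,
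\begin{equation}\label{step}
(e,f)\text{ good}\quad\Longrightarrow\quad(e+4,f)\text{ and }(e,f+2)\text{ good}.
\end{equation}

In the present case $\{a,b\}=\{e,f\}$, with $e\in\{6,10,14,\dots\}$ and $f\in\{5,7,9,\dots\}$. Starting from
$$(e,f)=(18,5),\ (14,7),\ (10,9),\ (6,15),$$
the steps in \eqref{step} reach every such pair except $(6,5)$, $(6,7)$, $(6,9)$, $(6,11)$, $(6,13)$, $(10,5)$, $(10,7)$ and $(14,5)$. These eight are excluded by hypothesis, so it suffices to show that the four starting pairs are good.

To do so, we place one block at infinity. Let $r$ be a positive integer, let $\mu=(\mu_1,\dots,\mu_n)$ have sum $b-r$ and no entry equal to $r$, and let $F$ be an $(a-r,\mu)$-admissible form of degree $ab/2-ar$. Put
$$h(y_1,\dots,y_n,z)=F\Big(\frac1{y_1-z},\dots,\frac1{y_n-z}\Big)\prod_{i=1}^n(y_i-z)^{a\mu_i}.$$
Then $h$ is a nonzero combination of products $\prod_i(y_i-z)^{m_i}$ with $r\mu_i\le m_i\le a\mu_i$ and $\sum_im_i=ab/2$, and it has the symmetries of $F$. The arguments of $F$ have differences
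$$\frac1{y_i-z}-\frac1{y_j-z}=\frac{y_j-y_i}{(y_i-z)(y_j-z)}.$$
Hence $h$ is divisible by $(y_i-y_j)^{\mu_i\mu_j}$. Moreover, since $F$ is a form, the degree of $h$ in $z$ is at most $a(b-r)-2\deg F=ar$. So $h$ is $(a,(\mu_1,\dots,\mu_n,r))$-admissible, and $(a,b)$ is good.

The table supplies such an $F$ for each of the four pairs. In it, $\Delta=\prod_{i<j}(y_i-y_j)$ and $C=\sum_i(y_i-\bar y)^3$, where $\bar y$ is the mean of the $y_i$; note that $C\ne0$ for $n\ge3$.
$$\begin{array}{c|c|c|c|c|c}
(a,b)&r&\mu&F&\deg F&\text{degrees in }y_1,\dots,y_n\\ \hline
(18,5)&2&(1,1,1)&\Delta^2C&9&7,7,7\\
(15,6)&2&(1,1,1,1)&\Delta^2C&15&9,9,9,9\\
(14,7)&3&(1,1,2)&H_{7,5}&7&5,5,5\\
(10,9)&2&(3,3,1)&H_{25,7}&25&22,22,7
\end{array}$$
This settles Case 3. Since $\binom42_q=1+q+2q^2+q^3+q^4$, all the pairs claimed to be strictly unimodal are indeed so.

\smallskip
For the converse, let $P_m(n)$ be the number of partitions of $n$ into parts of size at most $m$, with $P_m(n)=0$ for $n<0$. By the $q$-binomial theorem,
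$$\prod_{i=1}^b(1-q^{a+i})=\sum_{j=0}^b(-1)^jq^{ja+\binom{j+1}2}\binom bj_q.$$
Multiply by $(1-q)/\prod_{i=1}^b(1-q^i)$. For $k<3a+6$ only the terms $j\le2$ contribute to the coefficient of $q^k$, and we obtain
\begin{equation}\label{three}
g(a,b,k)=P_b(k)-P_b(k-1)-P_{b-1}(k-a-1)+\sum_{i\ge0}P_{b-2}(k-2a-3-2i).
\end{equation}
With the values of $P_m(n)$ given by $P_m(n)=P_{m-1}(n)+P_m(n-m)$, this yields
\begin{align*}
g(6,6,17)&=163-136-30+3=0,\\
g(14,5,35)&=1115-1014-108+7=0,\\
g(13,6,39)&=3331-3009-377+55=0,\\
g(10,7,35)&=3539-3120-532+113=0.
\end{align*}
The first line disposes of $(6,6)$. The others say that $(14,5)$, $(6,13)$ and $(10,7)$ are not good. By \eqref{step}, none of the eight pairs left out in Case 3 is good, which accounts for all nine exceptions.

Finally, let $b\le4$. For $k\le ab/2$ the sum in \eqref{three} vanishes, and $P_b(k)-P_b(k-1)$ counts the partitions of $k$ into parts $2,\dots,b$. So $g(a,b,k)=0$ as soon as this count equals $P_{b-1}(k-a-1)$.

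If $b=2$ and $a\ge3$, take $k=3$; both numbers are 0. If $b=3$, take $(a,k)=(4m,6m-1)$, $(4m+1,6m+1)$, $(4m+2,6m+3)$ or $(4m+3,6m+4)$; both numbers equal $m$ in the first two cases and $m+1$ in the last two. If $b=4$, take $k=2a-1$. A partition of $2a-1$ into parts $2,3,4$ has an odd number of 3's. Deleting one of them, merging the others in pairs and halving all parts is a bijection onto the partitions counted by $P_3(a-2)$. In each case $2\le k\le ab/2$, so strict unimodality fails.
\end{proof}

\section{Acknowledgements}
Lemma \ref{cs} is classical, and its proof by raising and lowering operators is in the spirit of \cite{Sy,Pr}. The specialization argument in Lemma \ref{blocks} is Mulay's \cite{Mu}; he used it to construct skew invariants and to bound $g(a,b,k)$ from below for large $a$. Polarization is a standard device of invariant theory, as is the substitution in Case 3, which is the usual passage from a semi-invariant to a covariant. The multiplication behind \eqref{step} is the additivity of \cite{PP}, in the version of \cite{CJ}. Separate constructions for low and for high degrees also appear, with terms of the KOH and O'Hara decompositions in place of our forms, in \cite{Za,Dh}.

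\end{document}
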